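# Multiple Packing: The List-Decoding Reliability Function below the Critical Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Vatedka derived the best known multiple packings in $\mathbb R^n$ from lower bounds on list-decoding error exponents. We prove matching converses for these exponents below the critical rate, where the sphere-packing bound no longer meets them. For every list size, the straight-line part of their exponent is the true reliability function of the Gaussian channel on an interval below the critical rate. This holds at every signal-to-noise ratio, and also without a power constraint. At low signal-to-noise ratio, the exponent is then known at all but a vanishing fraction of the rates. We likewise extend the known range of the reliability function for every list size and almost every discrete memoryless channel. Reversing the connection between exponents and packings, we also show that the Blachman–Few bound on multiple packing density is exponentially loose for every multiplicity.

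## I. Introduction

Fix $N>0$ and an integer $L\ge2$. A subset of $\mathbb R^n$ is an *$(N,L-1)$-multiple packing* if no ball of radius $\sqrt{nN}$ contains $L$ of its points. Such a set is a code that can be decoded to a list of size $L-1$ under any noise of norm at most $\sqrt{nN}$.

### A. Bounded and unbounded packings

Let $C_{L-1}(P,N)$ be the largest asymptotic rate of such a packing inside the ball of radius $\sqrt{nP}$. Let $C_{L-1}(N)$ be the largest normalized logarithmic density of an unbounded one. The Blachman–Few bound [BF63] and its unbounded version read

$$C_{L-1}(P,N)\le\frac12\ln\frac{(L-1)P}{LN},\qquad C_{L-1}(N)\le\frac12\ln\frac{L-1}{2\pi eLN}.\tag{1}$$

Blinovsky and Litsyn [BL11] improved the first bound at small rates. The best lower bounds are those of Zhang and Vatedka [ZV22], who completed an approach of Blinovsky [Bli99]. For $C_{L-1}(N)$ the lower and upper bounds differ by $\frac{\ln L}{2(L-1)}$.

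### B. Error exponents

The lower bounds in [ZV22] come from codes whose list-decoding error probability under Gaussian noise has a large exponent. The best possible exponent is called the *reliability function*.

Above the critical rate, the random coding exponent meets the sphere-packing bound [Sha59, SGB67]. Below it, the random coding exponent is a straight line of slope $-(L-1)$. The packings of [ZV22] come from this lower range, and it is natural to ask whether the exponents used there are optimal.

### C. List-decoding

For unique decoding ($L=2$), Barg and McGregor [BM05] proved that the line is tight on an interval for certain binary symmetric and Gaussian channels. Ben-Haim and Litsyn [BHL08] and Burnashev [Bur07, Bur15] extended these results, and [Bur07] covers every signal-to-noise ratio. These arguments use linear programming bounds on the distance distribution.

For lists, the exponent is known at zero rate [Bli01, BD19], and Merhav [Mer14] gives achievability bounds. Somekh-Baruch [SB22] improves the classical converses for general discrete memoryless channels (DMCs) at low rates. We know of no published result that determines the exponent below the critical rate, at positive rate, for Gaussian list-decoding with $L\ge3$ or for general DMCs.

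## II. Our results

Let $P_e$ be the least average error probability of a code of the given size under decoding to a list of size $L-1$. Each equality below includes the claim that $\lim_n-\frac1n\ln P_e$ exists. The achievability halves are known [Gal68, ZV22], so we prove only the converses.

### A. Input constrained case

For $c\in(0,1)$, put $\mu=1+(L-1)c$ and

$$A(c)=\frac{L^2c}{(1-c)\mu},\qquad F(c)=\frac{L(L-1)c}{2\mu}-\frac12\ln\big((1-c)^{L-1}\mu\big).$$

The function $A$ increases from $0$ to $\infty$. Write the signal-to-noise ratio as $\mathsf{snr}=A(c)$. In this parametrization, the critical rate of [ZV22] is $R_{\rm crit}=-\frac12\ln(1-c)$, and their straight-line exponent is $F(c)-(L-1)R$.

**Theorem 1.** For every $L\ge2$ and $\gamma\in(0,1)$ there is $\eta>0$ such that, for every $\mathsf{snr}>0$, the reliability function of the power-constrained Gaussian channel is

$$E_{L-1}(R,\mathsf{snr})=F(c)-(L-1)R\qquad\text{whenever }\max\{\gamma R_{\rm crit},\,R_{\rm crit}-\eta\}<R<R_{\rm crit}.$$

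### B. Input unconstrained case

Let the noise variance be $\sigma^2$, and let $R=\frac12\ln\frac1{2\pi e\sigma^2\alpha^2}$. We consider codes of density $e^{nR}$ in a cube of side $n^2$; the proof works for any larger cube. The critical value is $\alpha^2=L$.

**Theorem 2.** For every $L\ge2$ there is $\eta>0$ such that

$$E_{L-1}(\alpha)=\frac{L-1}2-\frac L2\ln L+(L-1)\ln\alpha\qquad\text{whenever }L<\alpha^2<L+\eta.$$

### C. Discrete memoryless channels

Let $W:\mathcal X\to\mathcal Y$ have positive entries and positive capacity. With $E_0$ denoting Gallager's function, set

$$E_{\rm r}(R)=\max_{0\le\rho\le L-1}\{E_0(\rho)-\rho R\},\qquad E_{\rm sp}(R)=\sup_{\rho\ge0}\{E_0(\rho)-\rho R\}.$$

Let $R_{\rm crit}>0$ be the least rate from which on these two functions agree.

Put $r_x=W(\cdot|x)^{1/L}$. Let $r_*$ be the point of least $\ell_L$ norm in the convex hull of these vectors, so that $E_0(L-1)=-\ln\|r_*\|_L^L$. Optimality gives $\langle r_x,r_*^{L-1}\rangle\ge\|r_*\|_L^L$ for all $x$. Let $\mathcal X_0$ be the set of letters with equality. Call $W$ *regular* if the vectors $r_x$, $x\in\mathcal X_0$, are linearly independent.

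**Theorem 3.** For every $L\ge2$ and every regular $W$, there is $R_1<R_{\rm crit}$ such that the reliability function for list size $L-1$ equals $E_{\rm r}(R)$ at every rate between $R_1$ and capacity.

Binary-input channels and $q$-ary symmetric channels are regular. So is almost every channel on any pair of alphabets. Indeed, the vectors indexed by $\mathcal X_0$ lie in one affine hyperplane. It therefore suffices that any $|\mathcal Y|+1$ of the $r_x$ be affinely independent and any $|\mathcal Y|$ or fewer be linearly independent. This fails only on the zero sets of finitely many nonzero analytic functions of $W$.

### D. Packings

**Theorem 4.** For every $L\ge2$, both inequalities in (1) are strict. The first is strict for all $0<N<\frac{L-1}LP$, and the second for all $N>0$.

Our intervals and gaps are not numerically explicit. We also do not settle the question in [ZV22] of whether list size $\frac1\delta\ln\frac1\delta$ is necessary at gap $\delta$ to capacity.

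## III. Our techniques

We first reveal to the decoder a slightly noisier copy of the channel output. This leaves a small local code and a faint local channel of strength $\theta$. The task is to show that the local code has at least as many confusable lists as a random code. There are three obstacles.

1. Convexity gives the right number of $L$-tuples, but the count is dominated by tuples with repeated codewords. We remove these with a positive definite polynomial, following Delsarte [Del73] and Sidelnikov [Sid74]. Cohn and de Courcy-Ireland [CdCI18] use such minorants for Gaussian energy.
2. A list causes an error only when its $L$ likelihoods are comparable, so asymmetric lists are worth less than they appear to be. Our polynomial lies *strictly* below the relevant exponential. Any departure from the symmetric configuration therefore comes with a surplus of lists, which outweighs the loss.
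3. The error events of different lists may overlap. We show that this can be significant only if the local code contains a cluster, and then a single list already gives the required error probability.

Lists are built by passing repeatedly to neighborhoods, as in the clique count of [KNRS10] and the recursion of [BL11].

## IV. Organization of the paper

Sections V and VI fix notation and basic facts. Section VII contains the counting argument. Section VIII proves Theorems 1, 2 and 4, and Section IX proves Theorem 3. Section X lists open questions.

## V. Notation

Logarithms are natural, and $|\cdot|$ denotes Euclidean norm or cardinality. A *family* may contain the same word several times. A *list* is an ordered $L$-tuple of members with distinct indices.

We fix a sufficiently small $b>0$ and put

$$\beta=b^{1/3},\qquad\varepsilon=b^{3/4}.$$

The parameter $\theta>0$ is then sufficiently small in terms of $b$, and finally $n\to\infty$. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ do not depend on $b$, $\theta$ or $n$. The terms $o(n)$ may depend on $b$ and $\theta$. They are uniform over families, since each statement can be applied to a worst family for each $n$.

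## VI. Basic definitions and facts

For a finite family $(w_m)_{m\in S}$ of positive integrable functions, define the *error mass*

$$\mathcal E(S)=\int\min_{|J|\le L-1}\sum_{m\notin J}w_m.$$

If the $w_m$ are the output densities of $M$ codewords, the optimal error probability is $\mathcal E/M$. The error mass is monotone in each $w_m$ and superadditive over disjoint subfamilies. Its integrand is at least $\min_{j\in T}w_j$ for each list $T$, and at most the sum of these minima over all lists.

We will often have a collection of families of average size at least $2J$. Cutting each into *pieces* of size $J$ then discards at most half of all members.

For a list $T$ and a probability vector $s\in\mathbb R^L$, define

$$K_s(T)=\int\prod_{j\in T}w_j^{s_j},\qquad K(T)=\min_sK_s(T).$$

At a minimizing $s$, put $g_T=\prod_jw_j^{s_j}$ and $\omega_T=g_T/K(T)$. In all our applications, $\ln(w_j/g_T)$ has variance $O(n)$ under $\omega_T$ for $j\in T$.

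**Lemma 5.** Let $\mathcal F$ be a set of lists. Suppose that $|\mathcal F|=1$, or that for each $T\in\mathcal F$ all but $e^{o(n)}$ members $m$ of $S$ satisfy

$$\omega_T\{w_m\ge e^{-n^{2/3}}g_T\}\le\frac1{10|S|}.\tag{2}$$

Then $\mathcal E(S)\ge e^{-o(n)}\sum_{T\in\mathcal F}K(T)$.

More generally, suppose a second family $(\hat w_m)$ satisfies $\mathbb E_{\omega_T}|\ln(\hat w_j/w_j)|\le\kappa$ for all $j\in T\in\mathcal F$. Then its error mass is at least $e^{-10L\kappa-o(n)}\sum_{T\in\mathcal F}K(T)$.

*Proof.* Differentiate $\ln K_s$ at its minimizer in the direction of the $j$-th vertex. This gives $\mathbb E_{\omega_T}\ln(w_j/g_T)\ge0$.

Let $A_T$ be the set on which the following hold:

- $w_j\ge e^{-n^{2/3}}g_T$ and $\hat w_j\ge e^{-10L\kappa}w_j$ for all $j\in T$;
- $w_m<e^{-n^{2/3}}g_T$ for every $m$ satisfying (2).

By Chebyshev's inequality, Markov's inequality and a union bound, $\omega_T(A_T)\ge1/2$. Hence $\int_{A_T}\min_{j\in T}\hat w_j\ge\frac12e^{-10L\kappa-n^{2/3}}K(T)$. This settles the case $|\mathcal F|=1$.

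Otherwise, fix $y$. Among the lists with $y\in A_T$, let $T_0$ minimize $g_T(y)$. Every member of every such list has $w_m(y)\ge e^{-n^{2/3}}g_{T_0}(y)$, so it is one of the $e^{o(n)}$ exceptions for $T_0$. Thus $y$ lies in only $e^{o(n)}$ of the sets $A_T$. Summing the integrals proves the lemma. ∎

## VII. Counting correlated lists

### A. Pairs

Let a compact group act transitively on a space $\mathcal H$. Let $\Delta:\mathcal H^2\to\mathbb R^d$ be invariant, with $d=O(1)$, and let $\Delta^*\in\mathbb R^d$ have norm $O(\theta)$. We make two assumptions.

**(P1)** There is a map $x\mapsto\tilde x$ into a Euclidean space, with $|\tilde x|=O(1)$, such that

$$\langle\tilde x,\tilde x'\rangle=\ell(\Delta(x,x')),\qquad\Delta_i(x,x')=\langle\tilde x,\Lambda_i\tilde x'\rangle.$$

Here the linear form $\ell$ and the operators $\Lambda_i$ have norm $O(1)$. Transposition permutes the $\Lambda_i$, and this permutation of coordinates fixes $\Delta^*$.

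**(P2)** For two independent uniform points of $\mathcal H$,

$$\Pr[|\Delta|>r]\le e^{-\Omega(nr^2)+o(n)},\qquad\Pr[|\Delta-\Delta^*|=O(1/n)]\ge e^{-nI-o(n)},$$

where $I=O(\theta^2)$.

**Lemma 6.** Consider a finite family in $\mathcal H$. Suppose that its ordered pairs, apart from a fraction at most $e^{-n\theta b^{4/5}}$, are split into polynomially many classes. Suppose that on each class $|\Delta|\le2\beta$ and $\Delta$ is constant up to $O(1/n)$. Then some class contains a fraction $p$ of all pairs, where

$$p\ge e^{-O(n\theta b\ln(1/b))}\tag{3}$$

and

$$\tfrac1n\ln p\ge-I-\theta\,\ell(\Delta-\Delta^*)+\Omega(b^{-1/9})\,\theta\,|\Delta-\Delta^*|^2-o(1).\tag{4}$$

*Proof.* Put $t=\ell(\Delta-\Delta^*)/b$ and $X=|\Delta-\Delta^*|/b$. For a small constant $\zeta>0$ independent of $b$, define

$$H=(1+t/3)^3-\zeta X^2.$$

*Positive definiteness.* Let $a=1-\ell(\Delta^*)/(3b)$, which is close to $1$. Expand $H$ by degree in $\Delta$.

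- The constant term $a^3-\zeta|\Delta^*|^2/b^2$ is positive.
- The linear term is $b^{-1}\langle\tilde x,(a^2\,\mathrm{Id}+2\zeta b^{-1}\sum_i\Delta_i^*\Lambda_i)\tilde x'\rangle$.
- The quadratic term is $b^{-2}\langle\tilde x^{\otimes2},(\frac a3\mathrm{Id}-\zeta\sum_i\Lambda_i\otimes\Lambda_i)\tilde x'^{\otimes2}\rangle$.
- The cubic term is a positive multiple of $\langle\tilde x,\tilde x'\rangle^3$.

Both operators are symmetric by (P1). They are positive because $\zeta$ and $\theta/b$ are small. Thus $H$ and all its powers are positive semidefinite kernels.

Take an odd integer $m=n\theta b+O(1)$. Then $|H|^m\le e^{O(n\theta b\ln(1/b))}$ everywhere.

*The average of $H^m$.* Let $\nu$ be the empirical measure of the family and $\upsilon$ the uniform measure. By transitivity, $\int H^m(x,x')\,d\upsilon(x')$ does not depend on $x$. Applying positive semidefiniteness to $\nu-\upsilon$ gives

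$$\mathbb E_{\nu\times\nu}H^m\ge\mathbb E_{\upsilon\times\upsilon}H^m.$$

By (P2), the pairs with $|\Delta-\Delta^*|=O(1/n)$ contribute at least $e^{-nI-o(n)}$ to the right side. Negative values of $H$ require $|\Delta|=\Omega(b)$, which has probability $e^{-\Omega(nb^2)}$. Their contribution is negligible for small $\theta$.

The unclassified pairs are negligible on the left side, since $b^{4/5}\gg b\ln(1/b)$. Hence some class contributes at least $e^{-nI-o(n)}$. This proves (3).

*Strictness.* Suppose $H>0$. If $t\le1$, then

$$H\le e^t-\zeta X^2\le\exp(t-\zeta X^2/e).$$

If $t\ge1$, then $H\le(1+t/3)^3\le e^{7t/8}$, and $H>0$ forces $t=\Omega(X^{2/3})$. In both cases

$$\ln H\le t-\Omega(\min\{X^2,X^{2/3}\}).$$

On every class $bX=O(b^{1/3})$, so $b\min\{X^2,X^{2/3}\}=\Omega(b^{-1/9})(bX)^2$. Since $m$ is odd, pairs with $H\le0$ make no positive contribution. Inserting the bound on $H^m$ for the class found above gives (4). ∎

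### B. From pairs to lists

Start with $S_1=S$. At stage $j=1,\dots,L-1$, we are given $x_1,\dots,x_{j-1}$ and a family $S_j$, and we do the following.

1. Select a class of ordered pairs of distinct members of $S_j$. Let $p_j$ be its density in $S_j^2$.
2. Choose any $x_j$ that is the first entry of at least $p_j|S_j|/2$ of these pairs.
3. Let $S_{j+1}$ consist of the corresponding second entries.

Finally choose any $x_L\in S_L$. Let $\mathcal F$ be the set of lists that can arise. The densities $p_j$ may depend on the earlier choices.

**Lemma 7.** $\displaystyle\sum_{T\in\mathcal F}\prod_{j=1}^{L-1}p_j^{-(L-j)}=\Omega(|S|^L)$.

*Proof.* The admissible choices of $x_j$ carry at least half of the selected pairs. Therefore

$$\sum_{x_j}|S_{j+1}|^{L-j}\ge\Big(\frac{p_j|S_j|}2\Big)^{L-j-1}\frac{p_j|S_j|^2}2=\Omega\big(p_j^{L-j}|S_j|^{L-j+1}\big).$$

Apply this for $j=L-1,\dots,1$. ∎

We always start from $|S|=e^{n\varepsilon\theta+o(n)}$ and select classes by Lemma 6. By (3), every $S_j$ then has at least $e^{n\varepsilon\theta/2}$ members. Since $\varepsilon\gg b^{4/5}$, we may leave $e^{o(n)}$ partners of each member unclassified at every stage.

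## VIII. Gaussian channels and packings

### A. The local bound

**Proposition 8.** Let $\theta=A(c)$, where $0<c\le c_0(b)$. Let $S$ be a family of $e^{n\varepsilon\theta+o(n)}$ points in the unit ball of $\mathbb R^{n+O(1)}$. Let $w_x$ be the density of $\mathcal N(\sqrt{n\theta}\,x,\mathrm{Id})$. Then

$$\mathcal E(S)\ge|S|^Le^{-nF(c)-o(n)}.$$

*Proof.* Append a coordinate to make all points unit vectors. This can only decrease $\mathcal E$, since a decoder may ignore that coordinate. For a list with Gram matrix $\Sigma$,

$$\tfrac1n\ln K_s=-\frac\theta4\sum_{j,k}s_js_k|x_j-x_k|^2=-\frac\theta2(1-s^\top\Sigma s).\tag{5}$$

*Step 1: clusters.* Suppose a cap $\{\langle x,e\rangle\ge\beta\}$, with $|e|=1$, contains $D$ members, where $D$ is large in terms of $L$ and $\beta$. The cap lies in a ball of squared radius $1-\beta^2$.

By Ramsey's theorem, many of these members have squared distances that agree to within $\beta^2/4$. The mean squared distance among $k$ points of the ball is at most $2(1-\beta^2)k/(k-1)$. So some list has all squared distances at most $2-\beta^2$.

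Since $F(c)=\frac\theta2(1-\frac1L)+O(\theta^2)$, formula (5) gives

$$K(T)\ge\exp\big(-nF(c)+n\theta\beta^2/8-O(n\theta^2)\big).$$

As $\beta^2\gg\varepsilon$, Lemma 5 applied to this one list finishes the proof. We may therefore assume that every such cap has fewer than $D$ members.

*Step 2: building lists.* At stage $j$, project $S_j$ onto the orthogonal complement of $x_1,\dots,x_{j-1}$ and normalize. Let $\Delta=\rho$ be the inner product of two of the resulting unit vectors. The projections have norm at least $1/2$, so each member has at most $2D$ partners with $|\rho|>2\beta$. Classify the other pairs by intervals of length $1/n$. Put

$$\rho_j^*=\frac c{1+(j-1)c},\qquad I_j=-\tfrac12\ln(1-\rho_j^{*2}),\qquad\lambda_j=\frac{\rho_j^*}{1-\rho_j^{*2}}.$$

Then $\lambda_j=\Theta(\theta)$. Apply Lemma 6 on the sphere, with $\Delta^*=\rho_j^*$ and $\tilde x=\sqrt{\lambda_j/\theta}\,x$. It gives a value $\rho_j$ with

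$$\tfrac1n\ln p_j\ge-I_j-\lambda_j(\rho_j-\rho_j^*)+\Omega(b^{-1/9})\theta(\rho_j-\rho_j^*)^2-o(1).\tag{6}$$

Up to $O(1/n)$, the Gram matrix of a resulting list is a smooth function $\Sigma(\boldsymbol\rho)$ of $\boldsymbol\rho=(\rho_1,\dots,\rho_{L-1})$. Gram–Schmidt shows that

$$\det\Sigma(\boldsymbol\rho)=\prod_j(1-\rho_j^2)^{L-j},$$

and that all off-diagonal entries of $\Sigma(\boldsymbol\rho^*)$ equal $c$.

Let $h(\boldsymbol\rho)$ be the value of (5) at the uniform vector $s_0$. Among matrices with unit diagonal, $h+\frac12\ln\det\Sigma$ is stationary at $\Sigma(\boldsymbol\rho^*)$. This follows from symmetry and the equation $\theta=A(c)$. Its value there is $-F(c)$. Hence $\partial_jh(\boldsymbol\rho^*)=(L-j)\lambda_j$. The Hessian of $h$ is $O(\theta)$, so

$$h(\boldsymbol\rho)\ge-F(c)+\sum_j(L-j)\big[I_j+\lambda_j(\rho_j-\rho_j^*)\big]-O(\theta)|\boldsymbol\rho-\boldsymbol\rho^*|^2.\tag{7}$$

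As a function of $s$, (5) has Hessian $\theta\Sigma\succeq\frac\theta2\mathrm{Id}$. Its gradient along the simplex at $s_0$ is $O(\theta|\boldsymbol\rho-\boldsymbol\rho^*|)+o(1)$. Thus

$$\tfrac1n\ln K(T)\ge h(\boldsymbol\rho)-O(\theta)|\boldsymbol\rho-\boldsymbol\rho^*|^2-o(1).$$

For small $b$, the surplus in (6) absorbs this loss and the loss in (7). Consequently $K(T)\ge e^{-nF(c)-o(n)}\prod_jp_j^{-(L-j)}$. Lemma 7 now gives

$$\sum_{T\in\mathcal F}K(T)\ge|S|^Le^{-nF(c)-o(n)}.$$

*Step 3: overlaps.* Fix $T\in\mathcal F$ and put $\bar x=\sum_js_jx_j$, where $s$ is the minimizer. Then $|\bar x|^2\ge1/(2L)$ and $\omega_T=\mathcal N(\sqrt{n\theta}\,\bar x,\mathrm{Id})$.

All but $D$ members satisfy $\langle x,\bar x\rangle\le\beta$. For these, $\ln(w_x/g_T)=\sqrt{n\theta}\langle y,x-\bar x\rangle$ is Gaussian under $\omega_T$, with mean at most $-n\theta/(4L)$ and variance at most $4n\theta$. The probability in (2) is therefore $e^{-\Omega(n\theta)}$, which is less than $1/(10|S|)$. Lemma 5 completes the proof. ∎

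### B. Proof of Theorem 1

Write the channel as $y=\sqrt{nA(c)}\,x+\mathcal N(0,\mathrm{Id})$. After appending a coordinate, the $M=\lceil e^{nR}\rceil$ codewords are unit vectors. Choose $0<c'<\min\{c,c_0\}$, and define $c_1$ by $1-c=(1-c_1)(1-c')$. Put

$$\theta=A(c'),\quad A_2=\frac\theta{1-c_1},\quad A_1=A(c)-A_2,\quad R_1=-\tfrac12\ln(1-c_1).$$

With $\mu'=1+(L-1)c'$ and $\nu=\frac{Lc_1}{(1-c_1)\mu'}$, direct calculation gives

$$A_1=\frac{L\nu}\mu>0,\qquad1+\nu=\frac\mu{(1-c_1)\mu'},\qquad(1+\nu)A_1c_1=\nu^2.\tag{8}$$

By sufficiency, the channel is equivalent to two independent observations with signal-to-noise ratios $A_1$ and $A_2$. Call the first one $z$. Restrict it to the shell $n(1+\nu)\le|z|^2\le n(1+\nu)+1$, and set

$$S_z=\{x:\langle x,z/|z|\rangle\ge\sqrt{c_1}\}.$$

Take $R=R_1+\varepsilon\theta$. The average size of $S_z$ over the shell is $Me^{-nR_1+o(n)}=e^{n\varepsilon\theta+o(n)}$. Cut these families into pieces of half that size.

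Each piece lies in a ball of radius $\sqrt{1-c_1}$, so Proposition 8 applies to the second observation. By (8), the density of the first observation under each member of $S_z$ is at least

$$(2\pi)^{-n/2}\exp\big(-\tfrac n2(1-\nu+A_1)-o(n)\big).$$

The shell has volume $(2\pi e(1+\nu))^{n/2}e^{o(n)}$. Summing over pieces and integrating over $z$ gives

$$-\tfrac1n\ln P_e\le\tfrac12(A_1-\nu)-\tfrac12\ln\frac\mu{\mu'}+F(c')-(L-1)(R-R_1)+o(1).$$

Since $A_1-\nu=L(L-1)(c/\mu-c'/\mu')$, the right side equals $F(c)-(L-1)R+o(1)$.

The rates obtained are

$$R=R_{\rm crit}+\tfrac12\ln(1-c')+\varepsilon A(c').$$

We may assume $c_0\le1/2$, so that $A(c')\le2L^2c'$. Choose $b$ with $4L^2\varepsilon\le\gamma$. Then $R\le R_{\rm crit}+\frac{1-\gamma}2\ln(1-c')$, and $R\to R_{\rm crit}$ as $c'\to0$. By continuity, these rates cover the stated interval with $\eta=-\frac{1-\gamma}2\ln(1-c_0)$. ∎

### C. Proof of Theorem 2

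Normalize $\sigma=1$. For $0<c\le c_0$, put $\theta=A(c)$ and $t=L/(1-c)$. Split the channel into two observations of precisions $(1-c)/\mu$ and $Lc/\mu=\theta/t$, which sum to $1$.

Let $S_z$ consist of the codewords within distance $\sqrt{nt}$ of the first observation $z$. Enlarging the cube by $\sqrt{nt}$ changes its volume by a factor $e^{o(n)}$. So the average size of $S_z$ is $(t/\alpha^2)^{n/2}e^{o(n)}$.

Take $\alpha^2=te^{-2\varepsilon\theta}$, cut into pieces, and apply Proposition 8. The density of $z$ on the ball, multiplied by the volume of the ball, is at least $\big(\frac L\mu e^{1-L/\mu}\big)^{n/2}e^{-o(n)}$. Therefore

$$-\tfrac1n\ln P_e\le\frac12\Big(\frac L\mu-1-\ln\frac L\mu\Big)+F(c)-\frac{L-1}2\ln\frac t{\alpha^2}+o(1).$$

The right side simplifies to the exponent in Theorem 2. If $4L^2\varepsilon<1$, then as $c$ varies, $\alpha^2$ covers an interval $(L,L+\eta)$. ∎

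### D. Proof of Theorem 4

Let $\mathrm{rad}(T)$ be the radius of the smallest ball containing $T$. By minimax,

$$\mathrm{rad}^2(T)=\max_s\sum_js_j\Big|x_j-\sum_ks_kx_k\Big|^2,$$

so $K(T)=e^{-n\theta\,\mathrm{rad}^2(T)/2}$. We also have $\mathcal E(S)\le\sum_TK(T)$. By Proposition 8, any $e^{n\varepsilon\theta}$ points in a unit ball therefore contain a list with

$$\mathrm{rad}^2(T)\le\frac{2F(c)}{A(c)}+o(1)=\Big(1-\frac1L\Big)\Big(1-\frac c2+O(c^2)\Big)+o(1).$$

Take $c$ small and put $t=\frac{LN}{(L-1)(1-c/4)}$. A ball of radius $\sqrt{nt}$ then contains fewer than $e^{n\varepsilon\theta}$ points of any $(N,L-1)$-multiple packing.

Averaging over balls gives $C_{L-1}(N)\le\varepsilon\theta-\frac12\ln(2\pi et)$. In the bounded case, choose $c$ so that $t<P$, lift the code to a sphere, and average over caps. This gives $C_{L-1}(P,N)\le\varepsilon\theta+\frac12\ln(P/t)$.

For small $b$ we have $\varepsilon\theta\le c/16$. Both bounds then improve (1) by at least $c/16$. ∎

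## IX. List-decoding error exponents of DMCs

### A. Preliminaries

Define

$$G_\rho(P)=\min_V\{D(V\|W|P)+\rho I(P,V)\},\qquad Z_Q(x)=\sum_yW(y|x)^{\frac1{1+\rho}}Q(y)^{\frac\rho{1+\rho}}.$$

We use the following standard facts [CK11, Ch. 10].

- We have $\max_PG_\rho(P)=E_0(\rho)$ and $G_\rho(P)=\min_Q\{-(1+\rho)\sum_xP(x)\ln Z_Q(x)\}$.
- The minimizers satisfy $V_{\rho,P}(y|x)=W(y|x)^{\frac1{1+\rho}}Q(y)^{\frac\rho{1+\rho}}/Z_Q(x)$, where $Q=PV_{\rho,P}\ge\min W$.
- The function $R_\rho(P)=I(P,V_{\rho,P})$ is jointly continuous, and decreases to $0$ as $\rho\to\infty$.
- At $R=R_\rho(P)$, the quantity $E_{\rm sp}(R,P)=\min\{D(V\|W|P):I(P,V)\le R\}$ equals $G_\rho(P)-\rho R$. Also $E_{\rm sp}(R,P)\le E_{\rm sp}(R)$.

In particular, $E_{\rm sp}(R,P)\le E_{\rm r}(R)$ when $R\ge R_{L-1}(P)$. Taking $Q$ proportional to $r_*^L$ gives

$$G_{L-1}(P)\le E_0(L-1)-\Omega\big(P(\mathcal X\setminus\mathcal X_0)\big).\tag{9}$$

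Let $E(R,P)$ be the best exponent along any sequence of constant-composition codes whose rates tend to $R$ and whose types tend to $P$. Every code has a constant-composition subcode containing a $1/\mathrm{poly}(n)$ fraction of its words. So it suffices to bound $\sup_PE(R,P)$.

Define the degrading channel $U$ by $U(z|y)=\theta$ for $z\ne y$ and $U(y|y)=1-(|\mathcal Y|-1)\theta$. The error mass of a code is the sum, over $\mathbf z\in\mathcal Y^n$, of the error masses of the functions

$$\mathbf y\mapsto W^n(\mathbf y|x)U^n(\mathbf z|\mathbf y).\tag{10}$$

Given a law $\pi$ of $(X,Z)$, choose joint types tending to $\pi$. Let $S_{\mathbf z}$ consist of the codewords having that joint type with $\mathbf z$. Then $\sum_{\mathbf z}|S_{\mathbf z}|=Me^{nH(Z|X)+o(n)}$, and the nonempty families have average size at least $e^{n(R-I(X;Z))-o(n)}$.

### B. A zero-rate bound

**Lemma 9.** Fix $\mathbf z$, and let

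$$w_x(\mathbf y)=\prod_{i:y_i\ne z_i}\theta\,\psi_{z_i}(x_i,y_i)^L,\qquad\psi=\Theta(1).$$

Put $\Psi_z(p)=\sum_{y\ne z}\big(\sum_ap(a)\psi_z(a,y)\big)^L$. Let $|S|\ge e^{\xi n}$ for a fixed $\xi>0$, and let $P_i$ be the law of the $i$-th letter of a uniform member of $S$. Then some list satisfies

$$\ln K(T)\ge\theta\sum_i\Psi_{z_i}(P_i)-O(n\theta^2)-o(n).$$

*Proof.* Write $\Psi=\sum_i\Psi_{z_i}(P_i)$ and $\bar\psi_i(y)=\sum_aP_i(a)\psi_{z_i}(a,y)$. Define $w'$ like $w$, using a parameter $\theta'\le\theta$ that is small compared with $\xi$. Let $X,X_1,\dots,X_L$ be independent uniform members of $S$.

Put $f(\mathbf y)=\prod_{i:y_i\ne z_i}(\theta'^{1/L}\bar\psi_i(y_i))^{L-1}$. By Jensen's inequality and direct summation, respectively,

$$\sum_{\mathbf y}f\,\mathbb Ew_X'^{1/L}\ge e^{\theta'\Psi-O(n\theta'^2)},\qquad\sum_{\mathbf y}f^{L/(L-1)}\le e^{\theta'\Psi}.$$

Hölder's inequality gives $\sum_{\mathbf y}(\mathbb Ew_X'^{1/L})^L\ge e^{\theta'\Psi-O(n\theta'^2)}$.

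For each $\mathbf y$, group the members by the integer part of $\ln w'_x(\mathbf y)$. There are polynomially many groups. By convexity,

$$(\mathbb Ew_X'^{1/L})^L\le\mathrm{poly}(n)\,\mathbb E\min_jw'_{X_j}.$$

Tuples with a repeated index contribute at most $L^2e^{-\xi n+O(n\theta')}$ to $\mathbb E\sum_{\mathbf y}\min_jw'_{X_j}$, which is negligible. So some list has $\ln K'_s\ge\theta'\Psi-O(n\theta'^2)-o(n)$ for every $s$.

Finally, $\ln K_s=\sum_i\ln(1+\theta k_i(s))$, where the $k_i(s)=O(1)$ do not depend on $\theta$. Hence $\ln K_s\ge(\theta/\theta')\ln K'_s-O(n\theta^2)$, and the lemma follows. ∎

**Proposition 10.** Let $\pi$ be a law on $\mathcal X\times\mathcal Y$ with first marginal $P$, positive second marginal $Q$, and mutual information less than $R$. Then

$$E(R,P)\le D(\pi\|P\times W)-\theta\,\Gamma(\pi)+O(\theta^2),$$

where

$$\Gamma(\pi)=\sum_{z\ne y}\Big[Q(z)\Big(\sum_x\pi(x|z)\Big(\frac{W(y|x)}{W(z|x)}\Big)^{1/L}\Big)^L-Q(y)\Big].$$

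*Proof.* Cut the families $S_{\mathbf z}$ into pieces of size $e^{\xi n}$, for a small $\xi>0$. On a piece, (10) is $W^n(\mathbf z|x)U^n(\mathbf z|\mathbf z)$ times a function of the form in Lemma 9, with

$$\psi_z(x,y)^L=(1+O(\theta))\frac{W(y|x)}{W(z|x)}.$$

Apply Lemmas 9 and 5, and bound $\sum_i\Psi_{z_i}(P_i)$ from below by convexity.

There are $Me^{nH(Z|X)-\xi n+o(n)}$ pieces. Moreover,

$$e^{nH(Z|X)}W^n(\mathbf z|x)=e^{-nD(\pi\|P\times W)+o(n)},\qquad\tfrac1n\ln U^n(\mathbf z|\mathbf z)=-\theta\sum_{z\ne y}Q(y)+O(\theta^2).$$

Sum over the pieces and let $\xi\to0$. ∎

Letting $\theta\to0$ recovers the sphere-packing bound $E(R,P)\le E_{\rm sp}(R,P)$.

### C. The local bound

A *local model* on an alphabet $\mathcal A$ specifies, for each $z\in\mathcal Y$, a law $q_z$ on $\mathcal Y$, a law $\sigma_z$ on $\mathcal A$, and a function $\phi_z=\Theta(1)$ on $\mathcal A\times\mathcal Y$. We require:

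- **(L1)** $\sum_yq_z(y)\phi_z(a,y)=1$ and $\sum_a\sigma_z(a)\phi_z(a,y)=1$.
- **(L2)** $q_z(y)=\Theta(\theta)$ for $y\ne z$.
- **(L3)** $\big|\sum_av(a)\phi_z(a,\cdot)\big|=\Omega(|v|)$ for all $v$. Moreover, two fixed *heavy* letters have $\sigma_z$-mass $\Omega(1)$.

These conditions give $\phi_z(a,z)=1+O(\theta)$. By (L3), the two heavy rows of $\phi_z$ therefore differ by $\Omega(1)$ at some $y\ne z$. Set

$$w_x(\mathbf y)=\prod_iq_{z_i}(y_i)\,\phi_{z_i}(x_i,y_i)^L.$$

**Proposition 11.** Let $S$ consist of $e^{n\varepsilon\theta+o(n)}$ words that all have the same joint type $\tau_1$ with $\mathbf z$. Suppose $\tau_1(z,a)=\tau_1(z)\sigma_z(a)+o(1)$. Then there is a set of lists $\mathcal F$ satisfying the hypothesis of Lemma 5, with

$$\sum_{T\in\mathcal F}K(T)\ge|S|^Le^{-o(n)}.$$

*Proof. Step 1: clusters.* Let $\mathbf u$ be a word formed by $\mathbf z$ and at most $L$ members of $S$. Its letters have the form $u=(z,a_1,a_2,\dots)$. Call $x$ *dependent on $\mathbf u$* if the joint type $\tau$ of $(\mathbf u,x)$ satisfies

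$$\sum_{u,a}|\tau(u,a)-\tau(u)\sigma_z(a)|>\beta.$$

Each constituent word of $\mathbf u$ is dependent on $\mathbf u$, because there are two heavy letters.

Suppose that exponentially many members are dependent on some $\mathbf u$. Exponentially many of these share a joint type with $\mathbf u$. Their letter distributions satisfy $\frac1n\sum_i\|P_i-\sigma_{z_i}\|_1>\beta$.

Up to a common factor $w_0$, the $w_x$ have the form in Lemma 9, with

$$\psi_z(a,y)=\Big(\frac{q_z(y)}{\theta q_z(z)}\Big)^{1/L}\frac{\phi_z(a,y)}{\phi_z(a,z)}.$$

By (L1), $\theta\Psi_z(\sigma_z)=1-q_z(z)+O(\theta^2)$ and $\sum_a\sigma_z(a)\ln\phi_z(a,z)=O(\theta^2)$. Thus

$$\ln w_0=-\theta\sum_i\Psi_{z_i}(\sigma_{z_i})+O(n\theta^2)+o(n).$$

Applying (L3) to $v(a)/\phi_z(a,z)$, for vectors $v$ with zero sum, shows that $\Psi_z$ is $\Omega(1)$-strongly convex on the simplex. Also $\sum_{i:z_i=z}(P_i-\sigma_z)=o(n)$. Lemma 9 therefore gives one list with

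$$\ln K(T)\ge\Omega(n\theta\beta^2)-O(n\theta^2)-o(n)\ge L\ln|S|,$$

and we are done. Passing to subsequences, we may now assume that every $\mathbf u$ has only $e^{o(n)}$ dependent members.

*Step 2: the target distribution.* Define

$$\pi_j(z,a_1,\dots,a_j)=\tau_1(z)\sum_yq_z(y)\prod_{i\le j}\sigma_z(a_i)\phi_z(a_i,y).$$

This law is symmetric in the $a_i$. For $u=(z,a_1,\dots,a_{j-1})$, let $q_u$ be the law proportional to $q_z(y)\prod_{i<j}\phi_z(a_i,y)$. Put

$$m_u(a)=\mathbb E_{q_u}\phi_z(a,Y),\qquad\sigma_u=\sigma_zm_u,\qquad k_u(a,a')=\frac{\mathbb E_{q_u}[\phi_z(a,Y)\phi_z(a',Y)]}{m_u(a)m_u(a')}.$$

Then $\pi_{j+1}(u,a,a')=\pi_{j-1}(u)\sigma_u(a)\sigma_u(a')k_u(a,a')$.

The matrix $k_u-1$ is the covariance matrix of the variables $\phi_z(a,Y)/m_u(a)$. It is $O(\theta)$ and annihilates $\sigma_u$. By (L2) and (L3), its quadratic form is $\Theta(\theta|v|^2)$ on vectors $v$ with zero sum. The same holds for the entrywise logarithm $\lambda_u=\ln k_u=k_u-1+O(\theta^2)$.

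The identity $m_{(u,a)}(a')=m_u(a')k_u(a,a')$ telescopes to

$$\sum_yq_z(y)\prod_{j=1}^L\phi_z(a_j,y)=\prod_{j<l}k_{(z,a_1,\dots,a_{j-1})}(a_j,a_l).\tag{11}$$

*Step 3: building lists.* At stage $j$, let $\mathbf u=(\mathbf z,x_1,\dots,x_{j-1})$. All members of $S_j$ have one joint type $\tau_j(u,a)=\tau_j(u)\hat\sigma_u(a)$ with $\mathbf u$. Let $\mathcal H$ be this conditional type class. The coordinate permutations fixing $\mathbf u$ act transitively on it.

By Sinkhorn's scaling theorem [Sin64], there are positive numbers $g_u(a)$ with

$$g_u(a)\sum_{a'}\hat\sigma_u(a')g_u(a')k_u(a,a')=1.$$

Since $k_u=1+O(\theta)$, we have $g_u=1+O(\theta)$. Write $h=g_u-1$ and $\bar h=\sum_a\hat\sigma_u(a)h(a)$. Since $k_u-1$ annihilates $\sigma_u$, the scaling equation gives

$$h(a)=-\bar h+O(\theta|\hat\sigma_u-\sigma_u|+\theta|h|).$$

Averaging over $\hat\sigma_u$ bounds $\bar h$ by the same error term. Hence $|h|=O(\theta|\hat\sigma_u-\sigma_u|)$.

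Define the symmetric coupling

$$\tau_j^*(u,a,a')=\tau_j(u)\hat\sigma_u(a)\hat\sigma_u(a')g_u(a)g_u(a')k_u(a,a').$$

Let $I$ be its conditional mutual information given $u$. Then $I=O(\theta^2)$ and

$$|\tau_j^*-\pi_{j+1}|=O(|\tau_j-\pi_j|).\tag{12}$$

Positive semidefiniteness of $k_u-1$ gives $\sum_a\hat\sigma_u(a)g_u(a)\le1$. By concavity of the logarithm,

$$\langle\lambda,\tau_j^*\rangle-I=-2\sum_{u,a}\tau_j(u,a)\ln g_u(a)\ge0.\tag{13}$$

For $x,x'\in\mathcal H$, let $\Delta$ be the joint type of $(\mathbf u,x,x')$ minus $\tau_j(u)\hat\sigma_u(a)\hat\sigma_u(a')$. Obtain $\Delta^*$ from $\tau_j^*$ in the same way. Put

$$\tilde x=n^{-1/2}(e_{x_i}-\hat\sigma_{u_i})_{i\le n},$$

where $e_a$ is a standard basis vector. Give the $i$-th block, a space of zero-sum vectors, the inner product $\lambda_{u_i}/\theta$.

Then (P1) holds with $\ell(\Delta)=\langle\lambda,\Delta\rangle/\theta$. Condition (P2) follows from type counting and Pinsker's inequality. For its second part, round $\tau_j^*$ to a type with the same marginals.

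If $x'$ is not dependent on $(\mathbf u,x)$, then $|\Delta|\le2\beta$. Classify such pairs by joint type. Lemma 6 and (13) give a type $\tau_{j+1}$ with

$$\tfrac1n\ln p_j\ge-\langle\lambda,\tau_{j+1}\rangle+\Omega(b^{-1/9})\theta|\tau_{j+1}-\tau_j^*|^2-o(1).$$

Let $s_0$ be the uniform vector. By (11), $\frac1n\ln K_{s_0}(T)=\sum_j(L-j)\langle\lambda,\tau_{j+1}\rangle$. By (12), $|\tau_L-\pi_L|=O(\sum_j|\tau_{j+1}-\tau_j^*|)+o(1)$. Together these give

$$K_{s_0}(T)\ge\exp\big(\Omega(b^{-1/9})n\theta|\tau_L-\pi_L|^2-o(n)\big)\prod_jp_j^{-(L-j)}.\tag{14}$$

By construction, $\tau_L$ is within $O(\beta)$ of the product law $\tau_1(z)\prod_j\sigma_z(a_j)$.

*Step 4: balancing.* The function $\frac1n\ln K_s(T)$ is the $\tau_L$-average of the convex functions

$$s\mapsto\ln\sum_yq_z(y)\prod_j\phi_z(a_j,y)^{Ls_j}.$$

Each has gradient $O(\theta)$. Their $\pi_L$-average is symmetric in $s$. So the gradient of $\frac1n\ln K_s$ along the simplex at $s_0$ is $O(\theta|\tau_L-\pi_L|)$.

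Consider a column with one heavy letter in position $j$ and the other heavy letter in all remaining positions. Its second derivative in a zero-sum direction $v$ is $L^2v_j^2$ times the variance of the log-ratio of the two heavy rows. This is $\Omega(\theta v_j^2)$. For each $j$, such columns have frequency $\Omega(1)$.

Thus $\frac1n\ln K_s$ is $\Omega(\theta)$-strongly convex on the simplex. Its minimizer is within $O(\beta)$ of $s_0$, and

$$K(T)\ge K_{s_0}(T)\,e^{-O(n\theta|\tau_L-\pi_L|^2)}.$$

For small $b$, the surplus in (14) absorbs this loss. Lemma 7 gives $\sum_{T\in\mathcal F}K(T)\ge|S|^Le^{-o(n)}$.

*Step 5: overlaps.* Let $x$ not be dependent on $(\mathbf z,T)$. Under $\omega_T$, the variable $\ln(w_x/g_T)$ is a sum of $n$ independent bounded terms of variance $O(\theta)$. The mean of each term is $O(\theta)$ and is $O(\theta)$-Lipschitz in $s$.

Replacing $s$ by $s_0$, and the joint type by the product law, therefore changes the total mean by $O(n\theta\beta)$. After this replacement, (L1) shows that the mean per coordinate is

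$$-L\sum_z\tau_1(z)\sum_{y\ne z}q_z(y)\sum_a\sigma_z(a)(\phi_z(a,y)-1)\ln\phi_z(a,y)+O(\theta^2).$$

This is $-\Omega(\theta)$, because the heavy rows differ. Bernstein's inequality bounds the probability in (2) by $e^{-\Omega(n\theta)}$, which is less than $1/(10|S|)$. ∎

### D. Putting things together

**Proposition 12.** Let $W$ be regular. Let $P_0$ be supported on $\mathcal X_0$ and give positive mass to at least two letters. Suppose $P$ is sufficiently close to $P_0$, and $\delta=R_{L-1}(P)-R$ is positive and sufficiently small. Then, with $\kappa=P(\mathcal X\setminus\mathcal X_0)$,

$$E(R,P)\le G_{L-1}(P)-(L-1)R+O(\kappa\delta).$$

The thresholds and constants may depend on $P_0$, but not on $P$.

*Proof.* Let $V=V_{L-1,P}$ and $Q=PV$, and put $\pi(x,y,z)=P(x)V(y|x)U(z|y)$. Define

$$q_z(y)=\pi(y|z),\quad\sigma_z(x)=\pi(x|z),\quad m_z(x)=\sum_yq_z(y)\frac{V(y|x)}{Q(y)},\quad\phi_z(x,y)=\frac{V(y|x)}{Q(y)m_z(x)}.$$

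Conditions (L1) and (L2) hold. The matrix $\phi_z$ is obtained from $W^{1/L}$ by bounded rescalings of rows and columns. So regularity gives (L3) for the rows in $\mathcal X_0$. The formula for $V$ yields

$$W(y|x)U(z|y)=Z_Q(x)^L\,m_z(x)^L\,\pi(z)\cdot q_z(y)\phi_z(x,y)^L.\tag{15}$$

Since the heavy rows differ, $I(X;Y)-I(X;Z)=I(X;Y|Z)=\Omega(\theta)$. For small $b$, the continuous function $\theta\mapsto I(X;Z)+\varepsilon\theta$ therefore starts at $R_{L-1}(P)$ and is at most $R_{L-1}(P)-\Omega(\theta)$. Choose $\theta=O(\delta)$ at which it equals $R$. Cut the families $S_{\mathbf z}$ into pieces of size $J=e^{n\varepsilon\theta+o(n)}$.

To apply Proposition 11, merge all letters outside $\mathcal X_0$ into one heavy letter. Give that letter the $\sigma_z$-weighted average of the merged rows. Its row changes by $O(\kappa)$, and by $O(\kappa\theta)$ at $y=z$. So (L1)–(L3) hold on $\mathcal X_0$.

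Each codeword changes in $\kappa n+o(n)$ positions. Every $\omega_T$ is a product measure with $\omega_T\{y_i\ne z_i\}=O(\theta)$. Hence the expected absolute log-ratio between the original and merged functions is $O(n\kappa\theta)+o(n)$.

Proposition 11 and the second part of Lemma 5 now show that each piece has local error mass at least $J^Le^{-O(n\kappa\theta)-o(n)}$.

On $S_{\mathbf z}$, the first three factors in (15) multiply to

$$\exp\big(-nG_{L-1}(P)+nLI(X;Z)-nH(Z)+o(n)\big).$$

There are $Me^{nH(Z|X)+o(n)}/J$ pieces. Summing over them gives

$$P_e\ge\exp\big(-nG_{L-1}(P)+n(L-1)(I(X;Z)+\varepsilon\theta)-O(n\kappa\theta)-o(n)\big),$$

which is the claim. ∎

**Proof of Theorem 3.** Rates at or above $R_{\rm crit}$ are covered by the sphere-packing bound. If the theorem fails, there are $R_k\uparrow R_{\rm crit}$ and $P_k\to P$ with

$$E(R_k,P_k)>E_{\rm r}(R_k).\tag{16}$$

The sphere-packing bound forces $R_k<R_{L-1}(P_k)$. Hence $R_\rho(P)=R_{\rm crit}$ for some $\rho\ge L-1$. Put $\pi=P\times V_{\rho,P}$, with output marginal $Q$.

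Mix $P_k\times V_{\rho,P}$ with a vanishing amount of $P_k\times Q$. This gives laws tending to $\pi$ whose mutual informations are less than $R_k$. By Proposition 10 and (16), for all small $\theta$,

$$E_{\rm r}(R_{\rm crit})\le E_{\rm sp}(R_{\rm crit},P)-\theta\,\Gamma(\pi)+O(\theta^2).$$

On the other hand, $E_{\rm sp}(R_{\rm crit},P)\le E_{\rm sp}(R_{\rm crit})=E_{\rm r}(R_{\rm crit})$. So equality holds in this last chain, and $\Gamma(\pi)\le0$.

The formula for $V_{\rho,P}$ gives

$$\Big(\sum_x\pi(x|z)\Big(\frac{W(y|x)}{W(z|x)}\Big)^{\frac1{1+\rho}}\Big)^{1+\rho}=\frac{Q(y)}{Q(z)}.$$

Since $R_\rho(P)>0$, some ratio $W(y|x)/W(z|x)$ is nonconstant on the support of $P$. If $\rho>L-1$, the strict power mean inequality would give $\Gamma(\pi)>0$. Therefore $\rho=L-1$, and

$$G_{L-1}(P)=E_{\rm r}(R_{\rm crit})+(L-1)R_{\rm crit}\ge E_0(L-1).$$

By (9), $P$ is supported on $\mathcal X_0$. Its support has at least two letters, since $R_{L-1}(P)>0$. Moreover, $\delta_k=R_{L-1}(P_k)-R_k\to0$.

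Put $\kappa_k=P_k(\mathcal X\setminus\mathcal X_0)$. For large $k$, Proposition 12 and (9) give

$$E(R_k,P_k)\le E_0(L-1)-(L-1)R_k-\Omega(\kappa_k)+O(\kappa_k\delta_k)\le E_{\rm r}(R_k).$$

This contradicts (16). ∎

## X. Open questions

How far does the straight line remain tight? In the unconstrained case, the packing of [ZV22] comes from the point $\alpha^2=L^{L/(L-1)}$, which is about $L+\ln L$. Theorem 2 covers an interval that starts at $L$. Our construction adds one codeword at a time and needs exponentially many candidates at every stage. Reaching $L+\ln L$ appears to require a different idea.

It would also be useful to remove positivity and regularity from Theorem 3. Regularity ensures that every direction in which a joint type can deviate is visible at the channel output. Our cubic polynomial does not control the other directions.
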